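\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\mt}{\widetilde M}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{af}{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\title[Non-integrability of center bundles]{Non-integrability of the center bundles in the presence of a pseudo-Anosov component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial hyperbolicity, integrability, 3-manifolds, pseudo-Anosov maps.}
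\subjclass[2020]{37D30, 57R30, 37E30}

\begin{document}

\begin{abstract}
Let $f$ be a partially hyperbolic diffeomorphism of a closed 3-manifold which acts as a pseudo-Anosov map on the base of an incompressible Seifert submanifold. We prove that no foliation, invariant or not, is tangent to its center, center stable or center unstable bundle. This strengthens the incoherence theorem of \cite{BFFP} and extends it to all closed 3-manifolds. The center bundle also fails to be integrable locally, at every point of some strong leaf. For an open and dense set of conservative such maps, it is not tangent to a foliation on any open set.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected 3-manifold. A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} when $TM=E^s\oplus E^c\oplus E^u$ for three continuous $Df$-invariant line bundles which satisfy, at every point and for some $\ell>0$,
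\[ \|Df^\ell|_{E^s}\|<\min\{1,\|Df^\ell|_{E^c}\|\}\le \max\{1,\|Df^\ell|_{E^c}\|\}<\|Df^\ell|_{E^u}\|. \]
The strong bundles integrate uniquely to foliations $\cW^s$ and $\cW^u$. This paper concerns the bundles $E^c$, $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. A \emph{foliation tangent} to one of them is a $C^0$ foliation whose leaves are $C^1$ integral manifolds of the bundle.

One calls $f$ \emph{dynamically coherent} when both $E^{cs}$ and $E^{cu}$ are tangent to $f$-invariant foliations. Several weaker forms of integrability are compared in \cite{BuW}, and incoherence does not exclude them by itself. Only one of the two bundles may be tangent to a foliation, as in the first incoherent example with one-dimensional center \cite{HHU}. There could be a center foliation and no two-dimensional one. Finally, a continuous bundle can have many integral manifolds through a point, so there could be a tangent foliation which is not invariant.

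Robustly incoherent diffeomorphisms of unit tangent bundles were found in \cite{BGHP}. Barthelm\'e, Fenley, Frankel and Potrie \cite{BFFP} then showed that the obstruction is homotopical: on a Seifert manifold with hyperbolic base, $f$ is incoherent as soon as its action on the base has a pseudo-Anosov component. Our main result is that this obstruction rules out all the weaker forms of integrability above, in every closed 3-manifold.

\begin{thmintro}\label{t.A}
Let $f$ be a partially hyperbolic diffeomorphism of a closed 3-manifold, and assume that $f$ has a pseudo-Anosov component. Then none of the bundles $E^c$, $E^{cs}$, $E^{cu}$ is tangent to a foliation, invariant or not.
\end{thmintro}

We say that $f$ \emph{has a pseudo-Anosov component} if the following holds for a lift of an iterate of $f$ to a finite cover. There is a compact submanifold $N$, with empty or incompressible boundary, which is a circle bundle over a connected orientable surface $\Sigma$ with $\chi(\Sigma)<0$. Moreover, $f$ is homotopic to a homeomorphism $g$ which preserves $N$ and its fibration and induces a pseudo-Anosov mapping class on $\Sigma$.

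The maps considered in \cite{BFFP} satisfy this definition. So do those which act with a pseudo-Anosov component on the base of a Seifert piece of the JSJ decomposition. See \cite{BGHP} for examples, and \cite{BM} for a general construction starting from self orbit equivalences of Anosov flows.

For the center bundle, the obstruction is already present in small open sets.

\begin{thmintro}\label{t.B}
Let $f$ be as in Theorem \ref{t.A}. There is a leaf of $\cW^s$ or of $\cW^u$ none of whose points has a neighborhood on which $E^c$ is tangent to a foliation.
\end{thmintro}

\begin{corintro}\label{c.C}
If moreover $\cW^s$ and $\cW^u$ are minimal, then $E^c$ is not tangent to a foliation on any non-empty open set. This holds for a $C^1$-open and dense subset of the volume preserving partially hyperbolic diffeomorphisms with a pseudo-Anosov component.
\end{corintro}

Since \cite{BFFP}, many partially hyperbolic diffeomorphisms have been shown to be collapsed Anosov flows in the sense of \cite{BFP}. This includes those of Seifert manifolds which are pseudo-Anosov on the whole base \cite{FP1} and, under orientability and growth assumptions, the chain transitive ones \cite{FP2}. The results closest to ours are the uniqueness theorems for branching foliations and center curves in \cite{FP1}, for the first of these classes, and in \cite{BFP}, for the examples of \cite{BGHP}. They bear on non-invariant foliations in those cases. We assume no recurrence and use no classification theorem.

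From \cite{BFFP} we take the idea of playing transverse expansion against sets whose orbits are bounded modulo the fiber. To produce these sets we use global shadowing of pseudo-Anosov maps \cite{Ha}, with values in a product of two trees as in \cite{Fa}. In \cite{BFFP} the contradiction comes from the action on a leaf space, which requires an invariant foliation. We replace it by a counting argument (section \ref{s.funnel}), which shows that any tangent foliation is vertical over $\Sigma$. Sections \ref{s.vertical}--\ref{s.A} exclude this possibility. For the invariant branching foliations of a Seifert manifold, vertical leaves were excluded in \cite{HaPS,HP}. Those theorems do not apply here, but like them we rely on the length versus volume argument of \cite{BBI}.

\section{Preliminaries}\label{s.prelim}

It is enough to prove Theorems \ref{t.A} and \ref{t.B} for a lift of an iterate to a finite cover. Until section \ref{s.further} we therefore assume:
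\begin{itemize}
\item $N\subset M$, $\Sigma$ and $g$ are as in the introduction, and $g$ preserves an orientation of the fibers of $N$.
\item The three line bundles are oriented and $Df$ preserves their orientations.
\item $\|Df|_{E^s}\|\le\mu$ and $\|Df^{-1}|_{E^u}\|\le\mu$ for some $\mu<1$.
\end{itemize}

We work in the universal cover $\mt$ and keep the same names for lifted objects. A \emph{center arc} is a $C^1$ arc tangent to $E^c$. We write $\cW^u_\eta(x)$ for the unstable arc of radius $\eta$ about $x$. The following facts, and the ones obtained by exchanging $s$ and $u$, are due to Brin, Burago and Ivanov. See also \cite[\S 3]{BFFP2} for the leaf spaces.

\begin{teo}[\cite{BBI,BI}]\label{t.BI}
\leavevmode
\begin{enumerate}
\item The local stable leaves through a short center arc form a $C^1$ surface tangent to $E^{cs}$. Every surface tangent to $E^{cs}$ is locally saturated by stable leaves.
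\item $\mt$ is covered by a family of properly embedded planes tangent to $E^{cs}$, the \emph{$cs$-leaves}, which is invariant under deck transformations and lifts of $f$. A $cs$-leaf meets each unstable leaf at most once. The $cs$-leaves form an oriented, simply connected, possibly non-Hausdorff 1-manifold. Those which meet a compact unstable arc form a compact interval, and this interval maps continuously and monotonically onto the arc.
\item Any foliation of $M$ tangent to $E^{cs}$ is Reebless. Its lifted leaves are thus properly embedded planes which meet each unstable leaf at most once.
\item An unstable leaf meets any unit ball of $\mt$ in a set of uniformly bounded length.
\end{enumerate}
\end{teo}

We also use the \emph{local product structure} in this form. Given $\eta>0$ there is $\eps>0$ such that, when $d(x,y)<\eps$, the arc $\cW^u_\eta(x)$ meets every $cs$-leaf through $y$. It also meets the stable saturation of every center arc which extends a length $\eta$ on both sides of $y$.

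Fix a component $\widetilde N$ of the preimage of $N$. Its stabilizer is $H=\pi_1(N)$. Let $\delta\in H$ be the class of the fiber. A subset of $\mt$ is \emph{$\delta$-bounded} (respectively \emph{$\delta$-compact}) if its image in $\mt/\delta$ is bounded (respectively compact). Choose a lift $\tilde g$ preserving $\widetilde N$, and let $\tilde f$ be the lift of $f$ obtained from it by the homotopy. The maps $F=\gamma\tilde f^k$ with $\gamma\in H$ and $k\ge1$ are the \emph{admissible lifts}. They commute with $\delta$.

Next we describe the model (see \cite{FLP}). Give the interior of $\Sigma$ the singular flat metric of the pseudo-Anosov map, in which boundary components become punctures. Let $X$ be the metric completion of its universal cover. The \emph{singular} points of $X$ are the cone points and the points added by the completion; the others are \emph{regular}. Singular points exist because $\chi(\Sigma)<0$, and each has at least three unstable prongs, possibly infinitely many. A leaf contains at most one singular point, and we regard all the stable (or unstable) prongs at that point as a single leaf.

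The space $X$ is CAT(0) and its leaves are convex. The spaces of stable leaves and of unstable leaves are real trees, whose completions we denote by $T^+$ and $T^-$. Geodesics of $X$ project monotonically to both trees, so $X$ is identified with a closed subset of $T^+\times T^-$. The group $H$ acts by isometries on these spaces, with $\delta$ acting trivially. An admissible lift $F$ determines a lift $\psi_F$ of a power of the pseudo-Anosov map. It multiplies distances in $T^\pm$ by $\lambda_F^{\pm1}$, where $\lambda_F>1$.

We reserve the word \emph{periodic} for regular points of $X$ fixed by some $\psi_F$, and for the two leaves through such a point. A periodic leaf has no singular point, so it separates its tree into exactly two components. Its $H$-translates are dense in $X$. Every non-degenerate arc of $T^\pm$ has periodic leaves in its interior.

The link between $f$ and the model is the next statement, proved in appendix \ref{appendix}.

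\begin{teo}\label{t.shadow}
There is a uniformly continuous $H$-equivariant map $\Pi=(\pi^+,\pi^-)\colon\mt\to T^+\times T^-$ with the following properties.
\begin{enumerate}
\item $\Pi\circ F=\psi_F\circ\Pi$ for every admissible lift $F$. The map $\pi^+$ is constant on stable leaves, and $\pi^-$ is constant on unstable leaves.
\item $\Pi(\mt)$ lies within a bounded distance of $X$.
\item Every regular point of $X$ has a neighborhood in $T^+\times T^-$ whose preimage is $\delta$-bounded.
\item If $z\in T^\pm$ is a leaf, the preimage by $\pi^\pm$ of each component of $T^\pm\setminus\{z\}$ is non-empty and connected.
\end{enumerate}
\end{teo}

Replacing $f$ by $f^{-1}$ exchanges $\pi^+$ and $\pi^-$, so every statement below has a symmetric version. We put $Z_z=(\pi^+)^{-1}(z)$. Suppose that $\psi_F$ fixes a regular point $p$ on the stable leaf $z$. Then $\Pi\circ F^n\to p$ uniformly on bounded subsets of $Z_z$. By (iii),
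\begin{equation}\label{e.bounded}
\bigcup_{n\ge0}F^n(B)\ \text{ is $\delta$-bounded for every bounded } B\subset Z_z .
\end{equation}

\section{Controlling the drift along the fiber}\label{s.drift}

The sets $F^n(B)$ in \eqref{e.bounded} may spread in the direction of $\delta$. This section gives the tools to deal with that.

For $cu$-leaves, write $P<P'$ if a positively oriented arc of the leaf space goes from $P$ to $P'$. This is a strict partial order, preserved by $\delta$ and by admissible lifts. Call $P$ \emph{displaced} if $P<\delta^kP$ for some $k\in\ZZ$. Distinct $cu$-leaves which meet the same stable leaf are comparable. Hence, if $P$ is not displaced and some stable leaf meets both $P$ and $\delta^kP$, then $\delta^kP=P$.

Let $V^{cu}\subset\mt$ be the union of the $cu$-leaves which are not displaced. Define $V^{cs}$ in the same way. Both sets are invariant under $\delta$ and under admissible lifts.

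\begin{lema}\label{l.V}
The set $V^{cu}$ is closed. If $K$ is compact and disjoint from $V^{cu}$, there is $m$ such that each $cu$-leaf meets $\delta^kK$ for at most $m$ values of $k$.
\end{lema}

\begin{proof}
If $P<\delta^kP$, choose $P'$ strictly between them. Then $P$ has a neighborhood $U$ in the leaf space with $U<P'<\delta^kU$. All leaves in $U$ are displaced, and $U\cap\delta^{ik}U=\emptyset$ for $i\ne0$. So for any leaf $P''$ there are at most $|k|$ integers $j$ with $\delta^jP''\in U$.

Let $x\notin V^{cu}$. By Theorem \ref{t.BI}(ii), the leaves meeting a short enough stable arc about $x$ are covered by finitely many such sets $U$. Every leaf passing close to $x$ meets this arc. Both statements follow.
\end{proof}

\begin{lema}\label{l.recurrence}
No stable or unstable leaf is recurrent in $\mt/\delta$. Consequently, the stable and unstable arcs contained in a given $\delta$-bounded set have bounded length.
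\end{lema}

\begin{proof}
Suppose that $x_j$ goes to infinity in $\cW^u(x)$ and that $\delta^{-k_j}x_j\to x$. By Theorem \ref{t.BI}(iv), $|k_j|\to\infty$. A $cu$-leaf through $x$ contains all the $x_j$, so $x\in V^{cu}$ by Lemma \ref{l.V}.

Let $P\ni x$ be a leaf which is not displaced. For large $j$ the leaf $\delta^{-k_j}P$ meets $\cW^s(x)$, so it equals $P$. The quotient of $P$ by its stabilizer in $\langle\delta\rangle$ is then an annulus in which $\cW^u(x)$ is recurrent. By the Poincar\'e--Bendixson theorem this leaf is a circle. That is impossible for an unstable leaf.

If a $\delta$-bounded set contained arbitrarily long unstable arcs, a limit of them would be a $\delta$-bounded leaf. The closure of this leaf in $\mt/\delta$ would contain a minimal set, hence a recurrent leaf.
\end{proof}

\begin{lema}\label{l.noarc}
If $F$ is an admissible lift and $\alpha$ is a non-degenerate compact unstable arc, then $\bigcup_{n\geq0}F^n(\alpha)$ is not $\delta$-bounded.
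\end{lema}

\begin{proof}
Suppose this union lies in $\bigcup_k\delta^kK$, with $K\supset\alpha$ compact. Take $m$ such that $F(K)\cap\delta^kK=\emptyset$ for $|k|>m$. Since $F$ commutes with $\delta$, we get $F^n(\alpha)\subset\bigcup_{|k|\le mn}\delta^kK$. By Theorem \ref{t.BI}(iv) the length of $F^n(\alpha)$ is $O(n)$. But this length grows exponentially.
\end{proof}

\begin{lema}\label{l.countable}
If $z\in T^+$ is periodic and $\alpha$ is a compact unstable arc, then $Z_z\cap\alpha$ has finitely many accumulation points.
\end{lema}

\begin{proof}
Let $F$ be as in \eqref{e.bounded}, and let $\eps$ be given by the local product structure for $\eta=1$. Modulo $\delta$, cover the forward orbit of $Z_z\cap\alpha$ by $n_0$ sets of diameter less than $\eps$. If $F^n(x)$ and $F^n(x')$ fall in the same set, the local product structure gives:
\begin{itemize}
\item[$(*)$] for every $cs$-leaf $L\ni x$, some $\delta^kL$ meets $\cW^u_{\mu^n}(x')$.
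\end{itemize}

We first show that every accumulation point lies in $V^{cs}$. Otherwise some compact unstable arc $\alpha'$, disjoint from $V^{cs}$, has infinitely many points of $Z_z\cap\alpha$ in its interior. Let $m$ be given by Lemma \ref{l.V} for $\alpha'$, and choose $mn_0+1$ of these points. At a large time $n$, some $m+1$ of them fall in the same set. By $(*)$, translates $\delta^kL$ of one leaf meet $\alpha'$ at $m+1$ distinct points. These translates are distinct, which contradicts the choice of $m$.

Now suppose there are $2n_0+1$ accumulation points $x_0<y_1<x_1<\dots<y_{n_0}<x_{n_0}$ on $\alpha$. Apply $(*)$ to the $x_i$ with $n$ large. We find $i<j$, a leaf $L\ni x_i$, and a translate $\delta^kL$ which meets the unstable leaf of $\alpha$ beyond $y_j$. Every $cs$-leaf $L'\ni y_j$ then satisfies $L<L'<\delta^kL<\delta^kL'$. This contradicts $y_j\in V^{cs}$.
\end{proof}

\section{Forcing center curves to merge}\label{s.funnel}

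The goal of this section is the following result. The foliation in it need not be invariant under any map.

\begin{prop}\label{p.constant}
Let $\cG$ be a foliation of an open subset of $\mt$, tangent to $E^c$ or to $E^{cs}$. Then $\pi^+$ is constant on each leaf of $\cG$.
\end{prop}

The reason is that center arcs can cross $Z_z$ in very few places.

\begin{lema}\label{l.funnel}
Let $z$ and $F$ be as in \eqref{e.bounded}, and let $c>0$. Let $\cJ$ be a family of compact center arcs in a $cu$-leaf $P$, whose union has diameter less than the injectivity radius of $M$. Suppose that each $J\in\cJ$ contains a point $y_J\in Z_z$, and that $\pi^+$ sends both endpoints of $J$ at distance at least $c$ from $z$. Assume one of the following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $P$ is not displaced;
\item $d(F^n(y_J),V^{cu})\ge c$ for all $n\ge0$ and all $J\in\cJ$.
\end{enumerate}
Then some finite set meets every arc of $\cJ$.
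\end{lema}

\begin{proof}
Take $\eps$ for $\eta=1$. There is $n_0$ such that, for every $n$, we can choose a set $Y_n$ of at most $n_0$ of the points $y_J$ with this property: each $J$ admits $x\in Y_n$ and $k\in\ZZ$ such that
\[ d(F^n(y_J),\delta^kF^n(x))<\eps . \]
This follows from \eqref{e.bounded}. In case (b) we can also require $k=0$. Indeed, the points $F^n(y_J)$ then lie in $\bigcup_k\delta^kK$ for a fixed compact set $K$ disjoint from $V^{cu}$. They also lie in the leaf $F^n(P)$, which meets boundedly many of the sets $\delta^kK$ by Lemma \ref{l.V}.

The endpoints of $F^n(J)$ are sent by $\pi^+$ at distance at least $c\lambda_F^n$ from $z$. Since $\pi^+$ is uniformly continuous, for large $n$ every $F^n(J)$ extends a length $1$ on both sides of $F^n(y_J)$. Apply the local product structure and pull back by $F^n$. We obtain points $y'\in J$ and $x'\in\cW^u_{\mu^n}(\delta^kx)$ on the same stable leaf.

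This stable leaf meets $P$ at $y'$ and $\delta^kP$ at $x'$. So $\delta^kP=P$ in both cases, and therefore $y'=x'$. By the bound on the diameter, $k=0$ when $n$ is large. Thus every $J$ passes within $\mu^n$ of $Y_n$. A Hausdorff limit of a subsequence of the $Y_n$ is the required finite set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.constant}]
Let $\cE$ be the set of points $y$ with the following property: for some foliation $\cG$ as in the statement, defined near $y$, the map $\pi^+$ is not constant on any neighborhood of $y$ in its leaf. Since all such foliations are allowed, $\cE$ is invariant under admissible lifts. We must show that $\cE$ is empty, so assume it is not.

Fix a small $\eta$ and the corresponding $\eps$. If some $y\in\cE$ satisfies $d(y,V^{cu})<\eps$, choose it, and let $P$ be a leaf which is not displaced and meets $\cW^s_\eta(y)$. Otherwise choose any $y\in\cE$ and any $cu$-leaf $P\ni y$. Let $\cG$ be a foliation showing that $y\in\cE$, and let $B$ be a very small chart of $\cG$ about $y$. The projection $\varpi\colon B\to P$ along local stable leaves preserves $\pi^+$. By Theorem \ref{t.BI}(i) it sends center arcs to center arcs.

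The plaque of $y$ contains a center arc with different values of $\pi^+$ at its endpoints. (A two-dimensional plaque is locally the stable saturation of its intersection with a $cu$-leaf.) Choose a periodic $z$ separating these two values. Every nearby plaque contains a center arc with nearby endpoints, and this arc crosses $Z_z$. Its first point in $Z_z$ belongs to $\cE$.

Let $\cJ$ and the $y_J$ be the images by $\varpi$ of these arcs and points. With the first choice of $y$, condition (a) holds. With the second, each $y_J$ is at stable distance less than $\eps/2$ from $\cE$, provided $B$ is small. The same is then true of its forward iterates, and (b) holds.

By Lemma \ref{l.funnel} there is a finite set $Y$ such that all plaques in an open set of plaques meet $\varpi^{-1}(Y)$. The latter is a countable union of compact stable arcs. But the plaques meeting one such arc form a closed nowhere dense set. If $\cG$ is tangent to $E^{cs}$ there is only one of them. If $\cG$ is tangent to $E^c$, each meets the arc once, so they form an embedded arc in the two-dimensional space of plaques. This contradicts Baire's theorem.
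\end{proof}

\section{Constructing vertical surfaces}\label{s.vertical}

By Proposition \ref{p.constant}, a foliation tangent to $E^c$ or to $E^{cs}$ forces the following condition:
\begin{itemize}
\item[$(C^+)$] every point of $\mt$ is interior to a center arc on which $\pi^+$ is constant.
\end{itemize}
We call $(C^-)$ the same condition for $\pi^-$. In this section we assume $(C^+)$.

Concatenating arcs, every point $x$ lies on a complete center curve on which $\pi^+$ is constant. Saturating by stable leaves, $x$ is the center of a disk $\Delta(x)$ of uniform size, tangent to $E^{cs}$, on which $\pi^+$ is constant.

\begin{prop}\label{p.surface}
\leavevmode
\begin{enumerate}
\item The map $\pi^+$ is monotone on unstable leaves: if $y$ lies between $x$ and $x'$, then $\pi^+(y)\in[\pi^+(x),\pi^+(x')]$.
\item For periodic $z$, the set $Z_z$ is a connected properly embedded surface tangent to $E^{cs}$. It meets each unstable leaf at most once.
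\end{enumerate}
\end{prop}

\begin{proof}
Let $z$ be periodic. In a small box foliated by unstable arcs, the disks $\Delta(x)$ are graphs over a common connected base. Suppose two of these graphs lie in $Z_z$ and meet some unstable arc at different points. By Lemma \ref{l.countable} there is a point $x\notin Z_z$ between these two points. The graph $\Delta(x)$ misses $Z_z$, so it lies strictly between the two graphs. Hence $Z_z$ is a lamination, and its transversals have finitely many accumulation points.

The non-isolated leaves of $Z_z$ therefore form a properly embedded surface. If there are none, $Z_z$ itself is such a surface. In both cases $Z_z$ contains a connected properly embedded surface $S_z$, which separates $\mt$. The set $\mt\setminus Z_z$ is dense, and it has exactly two components by Theorem \ref{t.shadow}(iv). So these components lie on opposite sides of $S_z$. An unstable leaf can cross $S_z$ in only one direction, hence at most once.

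If (i) failed, some periodic $z$ would separate $\pi^+(y)$ from both $\pi^+(x)$ and $\pi^+(x')$. The unstable leaf would then cross $S_z$ twice. This proves (i).

By (i) and Lemma \ref{l.countable}, an unstable leaf meets $Z_z$ at most once. Thus $Z_z$ is a properly embedded surface. It is connected because its complement has only two components.
\end{proof}

We next show that these surfaces, and the unstable leaves which cross them, follow the leaves of the model.

\begin{prop}\label{p.lift}
Let $z\in T^+$ be periodic.
\begin{enumerate}
\item $\Pi$ maps $Z_z$ onto the stable leaf $z$ of $X$.
\item If $\pi^+$ is not constant on an unstable leaf of $\mt$, then $\Pi$ maps this leaf into $X$.
\item Let $x\in Z_z$, and let $[\Pi(x),a)$ be an unstable segment of $X$ without singular points. Then $\Pi(\cW^u(x))\supset[\Pi(x),a)$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with a special case.

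\begin{af}
If $w=\pi^-(x)$ is periodic, then $\Pi$ maps $\cW^u(x)$ onto the unstable leaf $w$ of $X$.
\end{af}

Let $p=(z_p,w)$ be a regular fixed point of $\psi_F$. The set $K=\Pi^{-1}(p)\subset Z_{z_p}$ is $F$-invariant and $\delta$-compact. Since $\Pi(F^{-n}(x))\to p$, the points $F^{-n}(x)$ accumulate on $K$ modulo $\delta$. So the unstable leaf of some $F^{-n}(x)$ meets $Z_{z_p}$. By invariance so does $\cW^u(x)$, necessarily at a point $y\in K$.

By compactness there is $c>0$ such that, for all $y'\in K$, the endpoints of $\cW^u_1(y')$ are sent to opposite sides of $z_p$, at distance at least $c$. Apply this to $y'=F^{-n}(y)$ and push forward. It follows that $\pi^+(\cW^u(x))$ is a line of $T^+$, unbounded in both directions.

Let $z'$ be a point of this line and let $n\geq0$. Let $C$ be the bound in Theorem \ref{t.shadow}(ii). Choose $x'\in\cW^u(x)$ with $z'\in[z_p,\pi^+(x')]$ and $d(z',\pi^+(x'))>C\lambda_F^n$. Take a point of $X$ within $C$ of $\Pi(F^{-n}(x'))$ and apply $\psi_F^n$. This gives $(z'',w'')\in X$ with
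\[ d(z'',\pi^+(x'))\le C\lambda_F^n,\qquad d(w'',w)\le C\lambda_F^{-n}. \]
The geodesic of $X$ from $p$ to $(z'',w'')$ then contains a point $(z',w')$ with $d(w',w)\le C\lambda_F^{-n}$. As $X$ is closed, $(z',w)\in X$. So the line $\Pi(\cW^u(x))$ is contained in the leaf $w$, and therefore equals it. This proves the claim.

By the claim, $\pi^-(Z_z)$ contains exactly those periodic leaves which cross $z$. It is a non-degenerate connected subset of a tree, so periodic leaves are dense in it. Since $X$ is closed, (i) follows.

In (ii), the image of the leaf by $\pi^+$ is an interval in which periodic leaves are dense. So (ii) follows from (i).

In (iii), one of the two unstable rays from $x$ starts along the given segment and moves monotonically. If it did not cover the segment, it would stay over a compact set of regular points. It would then be $\delta$-bounded, contradicting Lemma \ref{l.recurrence}.
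\end{proof}

\section{Finding a gap, and proof of Theorem \ref{t.B}}\label{s.gap}

We keep assuming $(C^+)$ until the proof of Theorem \ref{t.B}. Let $o=(z_0,w_0)$ be a singular point of $X$. Let $e_1,r,e_2,r',e_3$ be consecutive prongs at $o$, where the $e_i$ are unstable and $r,r'$ are stable. The $e_i$ determine three different components of $T^+\setminus\{z_0\}$. Their preimages by $\pi^+$ are disjoint connected open sets $A_1,A_2,A_3$. There are finitely many $H$-orbits of prongs, so we can fix an admissible lift $F$ such that $\psi_F$ fixes $o$ and its prongs.

Near $o$, the sector between $r$ and $r'$ which contains $e_2$ is a Euclidean half-disk. Choose a rectangle $[0,\rho]\times[-\rho,\rho]$ in it, with $o=(0,0)$, with first axis along $e_2$, and with no other singular point. Let $z$ be a periodic stable leaf crossing the interior of the rectangle, and put
\[ Q=\{x\in Z_z:\ d(\pi^-(x),w_0)\le\rho\},\qquad Q_0=\{x\in Z_z:\ \pi^-(x)=w_0\}. \]
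These sets are $\delta$-compact, by Proposition \ref{p.lift}(i) and Theorem \ref{t.shadow}(iii). By Proposition \ref{p.lift}(iii), for $x\in Q$ and $j\ge0$ the leaf $\cW^u(x)$ meets $F^{-j}(Z_z)$ at a point $h_j(x)$.

\begin{lema}\label{l.h}
\leavevmode
\begin{enumerate}
\item The maps $h_j$ converge uniformly, along unstable leaves, to a continuous map $h\colon Q\to Z_{z_0}$ which commutes with $\delta$.
\item If a point $a$ of an unstable prong lies on a periodic stable leaf, then $\Pi^{-1}(a)$ contains no non-degenerate stable arc.
\end{enumerate}
\end{lema}

\begin{proof}
By compactness, the unstable arcs from $x\in Q$ to $h_1(x)$ have length at most some $C$. Since $\psi_F$ contracts $T^-$ towards $w_0$, we have $F^j(h_j(x))\in Q$. So $F^j$ sends the arc from $h_j(x)$ to $h_{j+1}(x)$ to one of the previous arcs. Its length is thus at most $C\mu^j$, which gives (i).

For (ii), note that $e_2$ was an arbitrary unstable prong. After applying a power of $F$ we may assume that $\Pi^{-1}(a)=Q_0$. By Proposition \ref{p.lift}(iii), the unstable leaf of any point of $F^{-j}(Q_0)$ meets $Q_0$. Hence $F^{-j}(Q_0)\subset h_j(Q_0)$, and the backward orbit of $Q_0$ is $\delta$-bounded. We conclude by Lemma \ref{l.noarc} applied to $f^{-1}$.
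\end{proof}

\begin{prop}\label{p.gap}
There is $x_*\in Q$, with $\pi^-(x_*)$ periodic, such that $\cW^u(x_*)\cap Z_{z_0}$ is a non-degenerate arc.
\end{prop}

\begin{proof}
For $i=1,3$ let $Q_i$ be the set of points of $Q$ whose unstable leaf meets $A_i$. These sets are open in $Q$. They are disjoint by monotonicity, because these leaves also meet $A_2$. By Proposition \ref{p.lift}(iii), a point of $Q\setminus Q_0$ lies in $Q_1$ if its image is on the side of $r$, and in $Q_3$ if it is on the side of $r'$.

The surface $Z_z$ is connected and maps onto the leaf $z$. So $Q$ contains a path from $Q_1$ to $Q_3$, and some $x\in Q_0$ lies in neither set.

By Lemma \ref{l.h}(ii), $\pi^-$ is not constant on any stable arc through $x$. There are thus points $x_n\to x$ in $Q\setminus Q_0$ with $\pi^-(x_n)$ periodic. Suppose the proposition fails. Then $\cW^u(x_n)$ enters $A_1\cup A_3$ immediately after $h(x_n)$, so there are points $y_n\in A_1\cup A_3$ converging to $h(x)$. For large $n$ the disk $\Delta(y_n)\subset A_1\cup A_3$ meets $\cW^u(x)$. This contradicts the choice of $x$.
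\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
Suppose that both $(C^+)$ and $(C^-)$ hold. Proposition \ref{p.gap} gives an unstable arc in $\Pi^{-1}(a)$, where $a$ is a point of a stable prong lying on a periodic unstable leaf. This contradicts Lemma \ref{l.h}(ii) applied to $f^{-1}$.

So one of the conditions, say $(C^+)$, fails at some point $x$. It then fails at every $y\in\cW^s(x)$. Indeed, suppose that $\pi^+$ is constant on a center arc about $y$. By Theorem \ref{t.BI}(i), applied to a forward iterate, the stable saturation of this arc contains a surface about $x$ tangent to $E^{cs}$. That surface contains a center arc about $x$, on which $\pi^+$ is constant.

By Proposition \ref{p.constant}, no point of $\cW^s(x)$ has a neighborhood on which $E^c$ is tangent to a foliation.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.A}

Theorem \ref{t.B} settles the case of $E^c$. By symmetry it remains to treat $E^{cs}$, so suppose that $\cG$ is a foliation of $M$ tangent to $E^{cs}$. By Proposition \ref{p.constant}, $\pi^+$ is constant on its lifted leaves and $(C^+)$ holds. We keep the notation of section \ref{s.gap}, and we may assume that $\Pi(h(x_*))\in r$.

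Condition $(C^-)$ is no longer available to exclude the gap found in Proposition \ref{p.gap}. Instead we use $\cG$ to trap stable rays in the gap. This will produce an unstable arc contradicting Lemma \ref{l.noarc}.

Let $L$ be the leaf of $\cG$ through $h(x_*)$.

\begin{lema}\label{l.L}
The leaf $L$ separates $A_2$ from $A_1$ and is invariant under $\delta$ and $F$. The map $\Pi$ induces a proper map from $L/\delta$ to the line $r\cup r'$. If $y\in L$ and $\Pi(y)\neq o$, then $\cW^u(y)$ goes from $A_2$ to $A_1$ or to $A_3$, according as $\Pi(y)$ lies in $r$ or in $r'$.
\end{lema}

\begin{proof}
The set $\partial A_2\subset Z_{z_0}$ is closed, saturated by $\cG$, and invariant under $\delta$ and $F$. If $y\in\partial A_2$, plaques contained in $A_2$ cross $\cW^u(y)$ arbitrarily near $y$. By monotonicity, $\cW^u(y)\cap A_2$ is a ray with endpoint $y$. So $\partial A_2$ meets each unstable leaf at most once, and its components are leaves of $\cG$.

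The leaf $\cW^u(x_*)$ goes from $A_2$ to $A_1$ and meets $\partial A_2$ only at $h(x_*)$. Hence $L$ is the unique component of $\partial A_2$ which separates $A_2$ from $A_1$. It is therefore invariant.

For $y\in L$, Proposition \ref{p.lift}(ii) shows that $\Pi(\cW^u(y))$ enters the sector of $e_2$ at $\Pi(y)$. So $\Pi(y)\in r\cup r'$. Proposition \ref{p.lift}(iii) now gives the last statement. It also shows that $y\in h(Q)$ when $d(\Pi(y),o)\le\rho$. As $h(Q)$ is $\delta$-compact, properness follows by applying powers of $F$.
\end{proof}

For $y\in L$ and $t>0$, let $y_t$ be the point at length $t$ on the unstable ray from $y$ which points away from $A_2$. The pairs $(y,t)$ are coordinates on an open subset of $\mt$. We define the \emph{gap} as
\[ W=\{y_t:\ y\in L,\ t>0\}\cap Z_{z_0}. \]
It is non-empty, invariant under $\delta$ and $F$, and locally saturated by stable leaves.

\begin{lema}\label{l.width}
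The coordinate $t$ is bounded on the part of $W$ where $d(\Pi(y),o)\ge\rho$. For $0<c<c'$, the set $W\cap\{c\le t\le c'\}$ is $\delta$-compact.
\end{lema}

\begin{proof}
If $y_t\in W$, then $\Pi$ is constant on the arc from $y$ to $y_t$, by monotonicity. When $\rho\le d(\Pi(y),o)\le\lambda_F\rho$, these arcs lie in a fixed $\delta$-compact set. Their lengths are then at most some $C$, by Lemma \ref{l.recurrence}. Applying $F^{-j}$ gives $t\le C\mu^j$ whenever $d(\Pi(y),o)\ge\lambda_F^j\rho$. Both statements follow, using the properness in Lemma \ref{l.L}.
\end{proof}

The quotient $L/\delta$ is an open annulus. Let $\cS\subset L$ be a $\delta$-invariant strip, with quotient a compact annulus, which contains all $y\in L$ with $d(\Pi(y),o)\le\rho$. A \emph{center line} of $L$ is a component of its intersection with a $cu$-leaf. It is a properly embedded line, since a closed curve in a plane cannot be transverse to a foliation.

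\begin{lema}\label{l.line}
Some center line of $L$ meets $\cS$ in a bounded, possibly empty, set.
\end{lema}

\begin{proof}
If $\cS$ misses $V^{cu}$, any center line will do, by Lemma \ref{l.V}. Otherwise let $\sigma$ be a center line contained in a leaf $P$ which is not displaced. We may assume that $\sigma\cap\cS$ is unbounded. Then, for some $m\ne0$, the lines $\sigma$ and $\delta^m\sigma$ cross the same short stable arc. So $\delta^mP=P$, the two crossing points coincide, and $\delta^m\sigma=\sigma$.

We now move this line away from $\cS$. The set $\Pi(\sigma)$ is compact, so $F^j(\sigma)\subset h(Q)$ for large $j$. Its unstable projection $\sigma'\subset Q$ is connected, $\delta^m$-invariant and contained in a $cu$-leaf. Let $p$ be the periodic point on $z$, fixed by $\psi_{F'}$. Choose $\gamma\in H$ such that the unstable leaf of $\gamma p$ crosses $r$ outside the compact set $\Pi(\cS)\cup\{o\}$.

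The sets $\Pi(\gamma F'^n(\sigma'))$ shrink to $\gamma p$. For large $n$, the unstable leaves through them cross $r$ outside $\Pi(\cS)$ before meeting any singular point. By Proposition \ref{p.lift}(iii), the unstable leaves through $\gamma F'^n(\sigma')$ meet both $A_1$ and $A_2$. They therefore cross $L$, and do so outside $\cS$. The crossing points form a connected $\delta^m$-invariant subset of a center line, hence the whole line.
\end{proof}

\begin{prop}\label{p.trap}
There is a set $D\subset W$ with the following properties, for a suitable orientation of $E^s$.
\begin{enumerate}
\item $D$ contains a non-degenerate unstable arc, and $t$ is bounded on $D$.
\item Each leaf of $\cG$ which meets $D$ does so in a closed half-plane. The boundary of this half-plane is tangent to $E^c$, and $E^s$ points inwards along it.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\cS=\bigcup_k\delta^k\cS_0$, where $\cS_0$ is a compact rectangle. Let $L'\ne L$ be a leaf of $\cG$ through a point of $\cW^u(x_*)\cap Z_{z_0}$ close to $h(x_*)$. Then $L'\subset Z_{z_0}$. For $y\in L$, let $\theta(y)$ be the value of $t$ with $y_t\in L'$, or $\infty$ if there is none.

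Since $L$ is a plane, we can take $L'$ so close to $L$ that $\theta\le1$ on any given compact set. We ask this on $\delta^{-1}\cS_0\cup\cS_0\cup\delta\cS_0$, and at one point of $L$ over $r'\setminus\{o\}$ if such points exist. Then $L'$ separates $A_2$ from $A_1$, and also from $A_3$ if such points exist. By Lemmas \ref{l.L} and \ref{l.width}, $\theta$ is bounded on $L\setminus\cS$.

The leaves $L'$ and $\delta L'$ cross a common unstable ray from $L$. Replacing $\delta$ by $\delta^{-1}$ if needed, $\delta^{-1}L'$ either equals $L'$ or separates it from $L$. By induction the same holds for $\delta^{-k}L'$, for all $k\ge0$. Therefore $\theta\le1$ on $\cS^+=\bigcup_{k\ge0}\delta^k\cS_0$.

Translate the line of Lemma \ref{l.line} by a power of $\delta$ so that it misses the connected set $\cS\setminus\cS^+$. It then bounds a closed half-plane $\cH\subset L$ disjoint from that set, and $\theta$ is bounded on $\cH$. Put
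\[ D=\{y_t:\ y\in\cH,\ 0<t\le\theta(y)\}. \]
By monotonicity $D\subset W$, and (i) is clear.

A leaf of $\cG$ which meets $D$ either equals $L'$ or separates $L$ from $L'$. So it crosses each of the unstable arcs forming $D$ exactly once. Its intersection with $D$ is thus the image of $\cH$ by an unstable holonomy which moves points a bounded distance. This image is a closed half-plane whose boundary lies in the same $cu$-leaf as $\partial\cH$. Orient $E^s$ so that it points into $\cH$. As $E^s$ is transverse to that $cu$-leaf, it points into all these half-planes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
On $W$ we have $t/\mu\le t\circ F\le Ct$ for some $C$. By Lemma \ref{l.width}, the group $\langle F,\delta\rangle$ acts properly on $W$ with compact quotient. Using a partition of unity, choose:
\begin{itemize}
\item a continuous $\delta$-invariant function $\tau$ on $W$ with $\tau\circ F=\tau+1$;
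\item a continuous $\langle F,\delta\rangle$-invariant vector field on $W$ which spans $E^s$ with the orientation of Proposition \ref{p.trap}.
\end{itemize}
The vector field generates a complete flow $\phi$ on $W$. The set $\{\tau=0\}$ is $\delta$-compact, and $t\to\infty$ when $\tau\to\infty$. Since $F$ contracts $E^s$, there is $C_1$ such that
\begin{equation}\label{e.speed}
\text{the speed of $\phi$ in $\mt$ is at most $C_1\mu^{\tau}$ wherever $\tau\ge0$.}
\end{equation}

By Proposition \ref{p.trap}(ii), positive stable rays which start in $D$ stay in $D$. The closure $\Omega$ of the image of $D$ in $W/\langle F,\delta\rangle$ is therefore compact and forward invariant under $\phi$. The function $\tau\circ\phi_1-\tau$ descends to the quotient. We call its integral the \emph{drift} of a $\phi$-invariant probability measure.

\begin{af}
Every ergodic measure on $\Omega$ has negative drift.
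\end{af}

By Atkinson's theorem \cite{At}, an integrable real cocycle with zero mean over an ergodic probability preserving system is recurrent. So a measure with zero drift would give a recurrent orbit of $\phi$ in $W/\delta$. This contradicts Lemma \ref{l.recurrence}.

Suppose the drift is positive, and let $x\in W$ be a lift of a generic point. By \eqref{e.speed}, the forward $\phi$-orbit of $x$ is a stable arc $\beta$ of finite length $2b$, and $t\to\infty$ along it. By the definition of $\Omega$, there are translates $D_j$ of $D$ under $\langle F,\delta\rangle$ and points $x_j\in D_j$ with $x_j\to x$.

The positive stable ray from $x_j$ lies in one of the half-planes forming $D_j$. It meets the boundary of this half-plane at most at $x_j$. That boundary is tangent to $E^c$, so it is uniformly transverse to $E^s$. Hence every point of the ray at length at least $b$ from $x_j$ is the center of a disk in the half-plane, with radius independent of the point and of $j$.

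Fix $j$ large. The ray from $x_j$ then follows $\beta$ so closely that $\cW^u_1(y)$ meets one of these disks for every $y$ in the second half of $\beta$. On this half we get $t\le1+\sup_{D_j}t<\infty$. This contradicts $t\to\infty$ and proves the claim.

It follows that there is $T>0$ such that $\tau\circ\phi_T\le\tau-1$ at all points over $\Omega$. Otherwise a limit of averages along long orbit segments would be an invariant measure with non-negative drift.

Let $y$ be a point over $\Omega$ with $\tau(y)>0$, and let $s_0$ be the first time at which $\tau(\phi_{s_0}(y))=0$. For $0\le s\le s_0$ we have $\tau(\phi_s(y))\ge(s_0-s)/T-C_2$, with $C_2$ independent of $y$. By \eqref{e.speed}, the point $y$ is within a uniformly bounded distance of $\{\tau=0\}$.

Finally let $\alpha\subset D$ be a non-degenerate compact unstable arc. All its iterates lie over $\Omega$, and $\tau>0$ on $F^n(\alpha)$ for large $n$. So the forward orbit of $\alpha$ is $\delta$-bounded. This contradicts Lemma \ref{l.noarc}, and the foliation $\cG$ cannot exist.
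\end{proof}

\section{Consequences and comments}\label{s.further}

\begin{proof}[Proof of Corollary \ref{c.C}]
The points near which $E^c$ is not tangent to a foliation form a closed set. By Theorem \ref{t.B} this set contains a strong leaf, so it is all of $M$ when both strong foliations are minimal.

By \cite[Theorem C]{CP}, the volume preserving partially hyperbolic diffeomorphisms with one-dimensional center have a $C^1$-open and dense subset whose elements are Anosov or have both strong foliations robustly minimal. In dimension three, Anosov diffeomorphisms exist only on the torus. A pseudo-Anosov component gives a non-abelian free subgroup of $\pi_1(M)$, so the second alternative holds. Finally, having a pseudo-Anosov component depends only on the homotopy class, so it is an open condition.
\end{proof}

There are volume preserving examples with a pseudo-Anosov component in \cite{BGHP}. Since the minimality in \cite{CP} is robust, we obtain non-empty $C^1$-open sets of diffeomorphisms whose center bundle is nowhere tangent to a foliation.

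The hypothesis of Theorem \ref{t.A} cannot be weakened to the mapping class having infinite order, even when $\pi_1(M)$ is not virtually solvable. The examples of \cite{BPP} are coherent and isotopic to Dehn twists along tori.

The proof of Theorem \ref{t.B} also shows that $E^{cs}$ is not locally tangent to a foliation along the leaf obtained there, if this leaf is stable. The same holds for $E^{cu}$ if it is unstable. We have not proved that both bundles always fail locally, because section \ref{s.A} uses a globally defined foliation.

\appendix
\section{Shadowing in a product of trees}\label{appendix}

We prove Theorem \ref{t.shadow}. The construction of $\Pi$ is the one used in global shadowing \cite{Ha,Fa}. The boundary of $N$ requires some extra care.

\subsection{The construction}
After an isotopy, we may assume that $g|_N$ covers a map of $\Sigma$ which becomes the pseudo-Anosov homeomorphism when each boundary circle is collapsed to a point. Define a surjection $q\colon\mt\to X$ as follows. On $\widetilde N$, project along the fibers and send each boundary plane to the corresponding added point of $X$. Each component of $\mt\setminus\widetilde N$ is adjacent to exactly one boundary plane, and we send it to the same point as that plane.

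The map $q$ is $H$-equivariant. It is uniformly continuous, because $N$ is compact and $q$ is locally constant off $\widetilde N$. It satisfies $q\circ\tilde g=\psi\circ q$, where $\psi=\psi_{\tilde f}$. Write $q=(q^+,q^-)$ and $\lambda=\lambda_{\tilde f}$.

Since $\tilde f$ is at bounded distance from $\tilde g$, the maps $q\circ\tilde f^{\pm1}$ and $\psi^{\pm1}\circ q$ are at bounded distance. Therefore
\[ \pi^+=\lim_{n\to\infty}\psi^{-n}\circ q^+\circ\tilde f^{n},\qquad \pi^-=\lim_{n\to\infty}\psi^{n}\circ q^-\circ\tilde f^{-n} \]
converge uniformly, and $d(\pi^\pm,q^\pm)\le C$ for some $C$. The limits are uniformly continuous and $H$-equivariant, and $\Pi\circ\tilde f=\psi\circ\Pi$. If $x$ and $y$ are on the same stable leaf, then $\lambda^nd(\pi^+(x),\pi^+(y))$ is bounded for $n\geq 0$, so $\pi^+(x)=\pi^+(y)$. The same argument applies to $\pi^-$. This proves (i) and (ii).

\subsection{Properness}
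For (iii) it is enough to show the following: if $\Pi(x_j)$ converges to a regular point $p\in X$, then $(x_j)$ has a $\delta$-bounded subsequence.

Suppose first that $d(x_j,\widetilde N)\to\infty$, and fix $n$. For large $j$, the points $\tilde f^{\pm n}(x_j)$ and $\tilde g^{\pm n}(x_j)$ lie in the same component of $\mt\setminus\widetilde N$. So $q(\tilde f^{\pm n}(x_j))=\psi^{\pm n}(q(x_j))$, which gives $d(\pi^\pm(x_j),q^\pm(x_j))\le C\lambda^{-n}$. Hence the singular points $q(x_j)$ converge to $p$. This is impossible because $p$ is regular.

Passing to a subsequence, we can thus write $x_j=\gamma_jy_j$ with $\gamma_j\in H$ and $y_j\to y$. Then $\gamma_j\Pi(y)\to p$, so $\gamma_j\gamma_i^{-1}p$ is close to $p$ for large $i$ and $j$. The group $H/\langle\delta\rangle$ acts freely and properly near $p$. So the class of $\gamma_j$ modulo $\delta$ is eventually constant, as required.

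\subsection{Connectedness}
Let $z\in T^+$ be a leaf and let $e$ be a component of $T^+\setminus\{z\}$. It is unbounded and $q$ is onto, so $(\pi^+)^{-1}(e)$ is non-empty.

Let $x$ and $y$ be two points of this set. The arc $I=[\pi^+(x),\pi^+(y)]$ is at some distance $c>0$ from $z$. Choose $n$ with $c\lambda^n>2C+1$. By the construction of $q$, we can join $\tilde f^n(x)$ to $\tilde f^n(y)$ by a path whose image by $q$ stays within distance $1$ of the geodesic between $q(\tilde f^n(x))$ and $q(\tilde f^n(y))$. Along this path $\pi^+$ stays within $2C+1$ of $\psi^n(I)$, so it avoids $\psi^n(z)$. The image of the path by $\tilde f^{-n}$ joins $x$ to $y$ inside $(\pi^+)^{-1}(e)$. The case of $\pi^-$ is symmetric. This proves (iv) and completes the proof of Theorem \ref{t.shadow}. \qed

\end{document}
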